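# A computability path ordering with an optimal type check

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the well-foundedness theorem for the computability path ordering (CPO) of Blanqui, Jouannaud and Rubio. One positivity condition on a quasi-order of types replaces admissible type orderings and accessibility. For finitely generated quasi-orders this condition is also necessary. One precedence on function symbols, typed applications and typed abstractions replaces the division into big and small symbols. The resulting relation is well-founded without a type check at the root, even together with the subterm relation. It contains CPO and orients a system that the transitive closure of CPO cannot orient for any parameters. As consequences, we remove all type restrictions on the small symbols of CPO and settle the type checks whose necessity was left open.

## 1. Known results and new results

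CPO [1, 2] descends from the higher-order recursive path ordering [3] and the computability closure [4]. To my knowledge, the strongest well-foundedness theorem for it is that of [1, §8.3]. It assumes:

* an *admissible* ordering on types;
* positivity of the *accessible* arguments;
* conditions (small-sort), (small-arrow) and (small-acc) on the *small* symbols, which are the symbols allowed below application and abstraction.

The recent ordering NCPO of Niederhauser and Middeldorp [5] is built on this theorem and keeps these hypotheses. The recent applicative path order of [6] concerns untyped terms without binders.

Several questions were left open.

* Are the conditions on small symbols needed, and can small symbols use accessible subterms [1, §§8.1, 9]?
* Are the remaining type checks in the rules $(\mathcal F_b{=})$ and $(@{=})$ needed [1, abstract and §5.2]? For $(\mathcal F_b{=})$, §5.2 refutes only a variant with fewer premises. The conclusion of [1] credits Kop and van Raamsdonk with an example about this rule but does not state it.
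* How freely can application be placed in the precedence [2, conclusion]?

We prove the following.

1. **A stronger well-foundedness theorem** (Theorem 1). It holds for every *stratified* quasi-order on types and every precedence satisfying two conditions, neither of which can be dropped.
2. **Optimality** (Theorem 2). For finitely generated quasi-orders, stratification is necessary and sufficient.
3. **CPO without side conditions** (Theorem 3). CPO stays well-founded when all three conditions on small symbols are deleted and small symbols may use accessible subterms.
4. **The open type checks** (Theorem 4). As the rules stand, each is necessary. However, the check in $(\mathcal F_b{=})$ can be deleted from core CPO after three other rules are restricted in a way that does not change CPO.
5. **Strictness** (Section 7). We give three systems that the new ordering orients and CPO does not.

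The proof uses Tait–Girard computability and the closure argument of [1, 4]. Structural comparison of arguments comes from Coquand [7], through [1]. Our positivity condition, and the idea that its failure yields self-application, follow Mendler's theorem on recursive type equations [8]. Typed application symbols also occur in the precedence of a different ordering, due to Kop [9].

## 2. The ordering

Types are built from sorts with $\to$. Terms are the simply typed terms
$$x,\qquad f(t_1,\dots,t_n),\qquad t\,u,\qquad \lambda x.t,$$
taken modulo renaming of bound variables. The type of $t$ is $\tau(t)$. We write $f:(T_1,\dots,T_n)\Rightarrow U$ for a symbol of arity $n$. Its output type $U$ may be an arrow type.

Let $\rhd$ be the immediate subterm relation. It includes $\lambda x.t\rhd t$ for every choice of the bound name.

### Types

A quasi-order $\ge$ on types is **stratified** if each type $T$ can be given a *level* $\ell(T)$ in a well-ordered set and a *sign*, positive or negative, so that:

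* **(S+)** If $T\ge U$ or $T=V\to U$, then either $\ell(T)>\ell(U)$, or $T$ and $U$ have the same level and the same sign.
* **(S−)** If $T=U\to V$, then either $\ell(T)>\ell(U)$, or $T$ and $U$ have the same level and opposite signs.

For example, comparing types by size is stratified. We fix levels and signs, and give each term the level and sign of its type.

One further condition is needed only if η-reduction is to be included:

* **(E)** If $U\to V\ge T$, then $V\ge T$, or $T=U\to V'$ with $V\ge V'$.

### Precedence

The *heads* are the function symbols and the symbols $@_T,\lambda_T$ for arrow types $T$. Put
$$\mathrm{hd}(f(\vec t))=f,\qquad \mathrm{hd}(t\,u)=@_{\tau(t)},\qquad \mathrm{hd}(\lambda x.t)=\lambda_{\tau(\lambda x.t)}.$$

A **precedence** is a quasi-order $\ge_H$ on heads with well-founded strict part $>_H$. Distinct heads may be equivalent, written $\simeq$, only if both are function symbols. We require:

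* **(P1)** $\mathrm{hd}(s)>_H @_{\tau(s)}$ for every non-variable term $s$ of arrow type.
* **(P2)** $\lambda_{U\to V}>_H @_U$ whenever $U$ is an arrow type.

For example, compare the heads $@_T,\lambda_T$ by the size of $T$, let $\lambda_T>_H@_T$, and put all function symbols on top. We call such a precedence *standard*.

Each head has a *mode*, either **untyped** or **structural**. Each function symbol also has a *status*, either mul or lex$(n)$ with $n$ at least its arity. Equivalent symbols have the same mode and status. A status extends a relation $R$ to tuples in the usual way:

* $R_{\rm mul}$ replaces a nonempty submultiset by elements each $R$-below some removed element.
* $\vec t\,R_{{\rm lex}(n)}\,\vec v$ means that $t_j\,R\,v_j$ for some $j\le n$, and $t_i=v_i$ for all $i<j$.

Both extensions preserve well-foundedness.

### Rules

We define $s\succ^X v$ inductively, for $s$ not a variable and $X$ a finite set of variables. Write $\succ$ for $\succ^\emptyset$. Write $s\succ_\tau v$ if $s\succ v$ and $\tau(s)\ge\tau(v)$, and let $\succeq_\tau$ be the reflexive closure of $\succ_\tau$.

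| Rule | Conclusion | Conditions |
|---|---|---|
| (Var) | $s\succ^X x$ | $x\in X$ |
| (App) | $s\succ^X v\,w$ | $s\succ^X v$ and $s\succ^X w$ |
| (Fun) | $s\succ^X g(\vec v)$ | $\mathrm{hd}(s)>_H g$, and $s\succ^X v_j$ for all $j$ |
| (Abs) | $s\succ^X\lambda y.v$ | $\mathrm{hd}(s)>_H\mathrm{hd}(\lambda y.v)$, $y\notin X\cup\mathrm{FV}(s)$, and $s\succ^{X\cup\{y\}}v$ |
| (Sub) | $f(\vec t)\succ^X v$ | $t_i\succeq_\tau v$ for some $i$ |
| (Sub) | $t\,u\succ^X v$ | $t\succ_\tau v$ or $u\succeq_\tau v$ |
| (Sub) | $\lambda x.b\succ^X v$ | $b\succeq_\tau v$ and $x\notin\mathrm{FV}(v)$ |
| (Call) | $f(\vec t)\succ^X g(\vec v)$ | $f\simeq g$, $f(\vec t)\succ^X v_j$ for all $j$, and $\vec t\,(\gg_f^X)_{\mathrm{stat}(f)}\,\vec v$ |
| (Arg) | $t\,u\succ^X t\,v$ | $t\,u\succ^X v$ and $u\gg^X_{\mathrm{hd}(tu)}v$ |
| (Body) | $\lambda x.b\succ^X\lambda x.b'$ | $b\succ_\tau b'$ and $\mathrm{hd}(\lambda x.b)\ge_H\mathrm{hd}(\lambda x.b')$ |
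| (β) | $(\lambda x.b)\,u\succ^X v$ | $b[x:=u]\succeq_\tau v$ |
| (η), optional | $\lambda x.t\,x\succ^X v$ | $t\succeq_\tau v$ and $x\notin\mathrm{FV}(t)$ |

Here $t\gg_h^X v$ means that a nonempty chain of steps in the mode of $h$ leads from $t$ to $v$.

* There is an **untyped step** from $t$ to $v$ if $t\succ v$, or if $t=v\,u$ for some $u$.
* There is a **structural step** from $t$ to $v$ if $t\succ_\tau v$, or if $t$ is positive and $v=t\,x$ with $x\in X$.

The comparisons inside a chain count as premises of the rule. We call the first four rules *generic* and the others *special*.

**Theorem 1.** *Let $\ge$ be stratified and let $\ge_H$ be a precedence. If rule (η) is included, assume (E). Then ${\succ}\cup{\rhd}$ is well-founded.*

*Moreover, let $\longrightarrow$ be the restriction of $\succ$ to pairs of equal type. It is closed under substitutions and contexts and contains β-reduction. It contains η-reduction if (η) is included.*

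Hence every rewrite system contained in $\longrightarrow$ terminates together with these reductions. We say that such a system is *oriented*.

## 3. Proof of Theorem 1

**Lemma 1.**

1. If $s\succ^X v$, then $\mathrm{FV}(v)\subseteq\mathrm{FV}(s)\cup X$.
2. If $s\succ^X v$ and the substitution $\theta$ maps $X$ into a finite set $Y$ of variables, then $s\theta\succ^Y v\theta$.
3. The second paragraph of Theorem 1 holds.

*Proof.* Parts 1 and 2 are inductions on the derivation. For part 2, substitution preserves types and heads. A step from $t$ to $t\,x$ becomes a step from $t\theta$ to $t\theta\,(x\theta)$, with $x\theta\in Y$. When a premise opens a binder, extend $\theta$ by sending the bound variable to a fresh variable. In (Abs), also add this variable to $Y$. For (β), use the fact that substitution commutes with β-contraction.

For part 3, closure under substitutions is part 2. Suppose $t\longrightarrow t'$. Then $t\succ_\tau t'$, and this is a step in both modes. We obtain:

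* $f(\dots t\dots)\succ f(\dots t'\dots)$ by (Call) and (Sub);
* $t\,u\succ t'\,u$ by (App) and (Sub);
* $u\,t\succ u\,t'$ by (Arg) and (Sub);
* $\lambda x.t\succ\lambda x.t'$ by (Body).

Rules (β) and (η) give the contractions. ∎

By parts 1 and 2, the choice of bound names in the rules is immaterial.

### Computability

Let $W$ be the set of terms from which no infinite $({\succ}\cup{\rhd})$-sequence starts. For $t\in W$, let $|t|$ be its ordinal height in this relation.

We build termination and closure under reduction into computability at every type. In [1] they are derived at arrow types, and that derivation is part of the circularity behind the conditions on small symbols.

**Lemma 2.** There is a set $C$ of terms, called *computable*, such that $t\in C$ if and only if all of the following hold:

* **(C1)** $t\in W$;
* **(C2)** $t\succ_\tau v$ implies $v\in C$;
* **(C3)** if $t:U\to V$, then $t\,u\in C$ for all $u\in C$ of type $U$.

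There is also a map $\mu$ from $C$ to a well-ordered set such that, for $t\in C$:

* **(M1)** $t\succ_\tau v$ implies $\mu(t)>\mu(v)$;
* **(M2)** if $t$ is positive, $u\in C$ and $t\,u$ is well typed, then $\mu(t)>\mu(t\,u)$.

*Proof.* We define $C$ by recursion on levels. Suppose the part $C_{<\alpha}$ below level $\alpha$ is defined.

For sets $S,S'$ of terms of level $\alpha$, write $S\sqsubseteq S'$ if every positive member of $S$ is in $S'$ and every negative member of $S'$ is in $S$. This is a complete lattice. Its joins are unions on positive terms and intersections on negative terms.

Let $\Phi(S)$ be the set of terms of level $\alpha$ that satisfy (C1)–(C3) with $C$ read as $C_{<\alpha}\cup S$. By (S+), the terms $v$ in (C2) and $t\,u$ in (C3) have lower level, or level $\alpha$ and the sign of $t$. By (S−), the term $u$ in the hypothesis of (C3) has lower level, or level $\alpha$ and the opposite sign. Hence $\Phi$ is $\sqsubseteq$-monotone.

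Put $S_\xi=\Phi(S_{<\xi})$, where $S_{<\xi}=\bigsqcup_{\zeta<\xi}S_\zeta$. This transfinite sequence increases and stabilizes at a fixed point $S_\infty$. Take $S_\infty$ as the part of $C$ at level $\alpha$. This gives the stated equivalence.

For positive $t\in S_\infty$, let $r(t)$ be the least $\xi$ with $t\in S_\xi$. For negative $t\in S_\infty$, let $r(t)=|t|$. Put $\mu(t)=(\alpha,r(t))$, ordered lexicographically.

Both (M1) and (M2) are clear if the level drops, so assume it does not. Then the sign is preserved. For negative $t$, (M1) follows from $|t|>|v|$.

Let $t$ be positive and $\xi=r(t)$, so that $t\in\Phi(S_{<\xi})$. In (M1), condition (C2) gives $v\in S_{<\xi}$, hence $r(v)<\xi$. In (M2), either $u\in C_{<\alpha}$, or $u$ is a negative member of $S_\infty$. In the second case $u\in S_{<\xi}$, because $S_{<\xi}\sqsubseteq S_\infty$. In both cases (C3) gives $t\,u\in S_{<\xi}$, hence $r(t\,u)<\xi$. ∎

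Let $m_h(t)=|t|$ if $h$ has untyped mode, and $m_h(t)=\mu(t)$ if $h$ has structural mode.

**Lemma 3.** If $t\gg_h^X v$, the substitution $\sigma$ maps $X$ into $C$, and $t\sigma\in C$, then $m_h(t\sigma)>m_h(v\sigma)$.

*Proof.* Apply $\sigma$ to the chain and use Lemma 1(2). An untyped step becomes a step of ${\succ}\cup{\rhd}$, so it stays in $W$ and lowers the height. A structural step becomes either a $\succ_\tau$-step or the application of a positive term to a computable term. It stays in $C$ by (C2) or (C3), and lowers $\mu$ by (M1) or (M2). ∎

### Induction on the precedence

Call $\lambda x.b$ *safe* if $b[x:=u]\in C$ for all $u\in C$ of the type of $x$. Call a term *ready* if it satisfies (C1) and (C2) and, in case it is an abstraction, is safe. Variables are ready. Ready terms whose type is a sort are computable.

For each head $h$ define a statement $Q(h)$:

* $Q(f)$: if all $t_i$ are computable, then so is $f(\vec t)$.
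* $Q(@_T)$: every ready term of type $T$ is computable.
* $Q(\lambda_T)$: every safe abstraction of type $T$ is computable.

An *environment for $s$* is a pair $(X,\sigma)$ such that $X\cap\mathrm{FV}(s)=\emptyset$, and $\sigma$ maps $X$ into $C$ and fixes all other variables. In particular $s\sigma=s$.

**Lemma 4.** Let $s$ be a non-variable term, and assume $Q(h')$ for all $h'<_H\mathrm{hd}(s)$. Suppose also that:

* (a) the immediate subterms of $s$ are in $W$, and $s$ is safe if it is an abstraction;
* (b) whenever $(X,\sigma)$ is an environment for $s$, a special rule derives $s\succ^X v$, and $w\sigma\in C$ for each premise of the form $s\succ^X w$, we have $v\sigma\in C$.

Then $s\in C$.

*Proof.* We show by induction on derivations that $s\succ^X v$ implies $v\sigma\in C$, for every environment $(X,\sigma)$ for $s$. The special rules are covered by (b). Rule (Var) is immediate, (App) follows from (C3), and (Fun) follows from $Q(g)$.

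For (Abs), let $v=\lambda y.w$. For each computable $u$ of the type of $y$, the pair $(X\cup\{y\},\sigma[y\mapsto u])$ is an environment for $s$. By induction, $w\,\sigma[y\mapsto u]\in C$. Thus $v\sigma$ is safe, and $Q(\mathrm{hd}(v))$ gives $v\sigma\in C$.

Taking $X=\emptyset$, every $\succ$-successor of $s$ lies in $C\subseteq W$. Together with (a), this shows that $s\in W$ and that $s$ is ready. If $\tau(s)$ is a sort, we are done. Otherwise $Q(@_{\tau(s)})$ is available by (P1). ∎

The rules (Sub), (Body), (β) and (η) do not use $X$. For them Lemma 1(1) gives $v\sigma=v$, so in (b) it suffices to show $v\in C$.

**Lemma 5.** $Q(h)$ holds for every head $h$.

*Proof.* We use induction on $>_H$ and apply Lemma 4 in each case.

**Case $h=f$.** We treat all symbols equivalent to $f$ together. They have the same heads strictly below them. Let $s=f(\vec t)$ with $\vec t$ computable. Use an inner induction on the tuple $m_f(\vec t)$, ordered by the common status.

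Condition (a) holds by (C1), and rule (Sub) is handled by (C2). In (Call), the terms $v_j\sigma$ are computable by the assumption in (b). Since $\vec t\sigma=\vec t$, Lemma 3 shows that $m_f(\vec v\sigma)$ is smaller than $m_f(\vec t)$. The inner hypothesis gives $g(\vec v\sigma)\in C$.

**Case $h=@_T$ with $T=U\to V$.** Let $t:T$ be ready. Only (C3) remains to be shown. We prove that $s=t\,u$ is computable for all computable $u:U$, by an inner induction on $m_h(u)$. Condition (a) holds because $t,u\in W$. For (b):

* (Sub) is handled by (C2) for $t$ or for $u$.
* In (β), $t$ is safe. So the contractum is computable, and (C2) applies.
* In (Arg), $v\sigma\in C$ by assumption, and $m_h(u)>m_h(v\sigma)$ by Lemma 3. The inner hypothesis gives $(t\,v)\sigma=t\,(v\sigma)\in C$.

**Case $h=\lambda_T$ with $T=U\to V$.** Variables of type $U$ are computable: they are ready, and if $U$ is an arrow type then $Q(@_U)$ is available by (P2). So the body of a safe abstraction of type $T$ is computable, for every choice of the bound name. This gives (a).

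Fix $x:U$. We prove that every safe $s=\lambda x.b$ of type $T$ is computable, by an inner induction on $|b|$. For (b):

* (Sub) is handled by (C2) for $b$.
* In (Body), $b[x:=u]\succ_\tau b'[x:=u]$ for all $u$, so $\lambda x.b'$ is safe by (C2). If its head is $\lambda_T$, use the inner hypothesis. Otherwise its head is smaller, and the outer hypothesis applies.
* In (η), we have $b=t\,x$, and safety says that $t$ satisfies (C3). By the claim below $t\in C$, so (C2) applies.

*Claim.* Under (E), every term $t$ of a type $U\to V'$ that satisfies (C3) is computable.

Since $t\,x\in C\subseteq W$, we have $t\in W$. We prove (C2) by induction on $|t|$, for all $V'$ at once. Let $t\succ_\tau v$. By (E) there are two cases.

If $V'\ge\tau(v)$, then $t\,x\succ_\tau v$ by (Sub), so $v\in C$.

Otherwise $\tau(v)=U\to V''$ with $V'\ge V''$. For every computable $u:U$, rules (App) and (Sub) give $t\,u\succ_\tau v\,u$, so $v\,u\in C$. Thus $v$ satisfies (C3), and $v\in C$ by induction. ∎

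**End of the proof of Theorem 1.** By induction on $t$, the term $t\sigma$ is computable whenever $\sigma$ maps $\mathrm{FV}(t)$ into $C$. The three non-variable cases use $Q(f)$, (C3) and $Q(\lambda_T)$. All variables are ready, hence computable by Lemma 5. Taking the identity substitution, every term belongs to $C\subseteq W$. ∎

### Remarks on the definition

**Neither precedence condition can be dropped.** Let $o$ be a sort. Without (P1), take a constant $g:o\to o$ below $@_{o\to o}$. Then $g\,x\succ g\,x$. Without (P2), take constants $a,b:o$ with $@_{o\to o}>_H a$, and put $b$ and $\lambda_{(o\to o)\to o}$ below $a$. Then
$$a\succ\lambda y.y\,b\rhd y\,b\succ a.$$

**A decidable fragment.** Call an untyped chain *short* if it has one step. Call a structural chain *short* if it consists of a comparison $t\succeq_\tau t'$ derived by (Sub) alone, then applications to variables of $X$, then at most one $\succ_\tau$-step.

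With only short chains and decidable parameters, $s\succ^X v$ is decidable. There are finitely many choices of the subterm $t'$ and of the variables, and derivability by (Sub) alone is checked directly. Every other recursive call either shrinks the right-hand side, or keeps it and replaces the left-hand side by a subterm or a contractum. So the search terminates.

## 4. Stratification is necessary

Given a quasi-order $\ge$, form a directed graph on types. It has a *positive* edge from $T$ to $U$ if $T\ge U$ or $T=V\to U$. It has a *negative* edge from $U\to V$ to $U$. A closed walk is *odd* if it uses an odd number of negative edges.

Say that $T$ *strictly reaches* $U$ if there is a walk from $T$ to $U$ but none back. This relation is well-founded whenever $\ge$ is generated by finitely many pairs, possibly together with all pairs $U\to V\ge V$. Indeed, each type then reaches only finitely many types.

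**Theorem 2.** *If strict reachability is well-founded, the following are equivalent.*

1. *$\ge$ is stratified.*
2. *For every signature, precedence and choice of statuses, the relation $\longrightarrow$ defined with untyped modes and without (η) is well-founded.*
3. *There is no odd closed walk.*

Statement 2 makes sense for every quasi-order, because untyped modes do not refer to signs.

Call $U$ a *retract* of $T$ if there are terms $I:U\to T$ and $J:T\to U$ such that $J\,(I\,u)\longrightarrow^*u$ for all $u:U$. The terms $I,J$ may have free variables. Being a retract is reflexive and transitive, since $\longrightarrow$ contains β-reduction and is closed under contexts.

**Lemma 6.** Let $n=2k+1$. If $T_{i+1}\to V_i$ is a retract of $T_i$ for every $i\in\mathbb Z/n$, then $\longrightarrow$ is not well-founded.

*Proof.* Let $I_i,J_i$ be the witnesses. We attach indices in $\mathbb Z/n$ to terms, a term of index $i$ having type $T_i$. For $a$ of index $i$, and $b,y$ of index $i+1$, put
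$$a\cdot b=J_i\,a\,b,\qquad \Lambda y.t=I_i\,(\lambda y.z\,t).$$
Here $z$ is a fixed free variable of type $\tau(t)\to V_i$, and bound variables are chosen fresh. The term $\Lambda y.t$ has index $i$.

Write $s\rightsquigarrow t$ if $s\longrightarrow^+K[t]$ for some context $K$. This relation is transitive, and
$$(\Lambda y.t)\cdot b\rightsquigarrow t[y:=b].$$

For $b$ of index $j$, let $b^\uparrow=\Lambda y.\,y\cdot b$, where $y$ has index $j-1$. Then $b^\uparrow$ has index $j-2$. If $a,b$ have indices $i,i+1$, then
$$a^\uparrow\cdot b^\uparrow\rightsquigarrow b^\uparrow\cdot a\rightsquigarrow a\cdot b.\tag{1}$$

Let $b^\sharp$ be the result of applying $\uparrow$ to $b$ exactly $k$ times. Its index is $j-2k=j+1$. Put $\delta=\Lambda y.\,y\cdot y^\sharp$, of index $0$. Then
$$\delta\cdot\delta^\sharp\rightsquigarrow\delta^\sharp\cdot(\delta^\sharp)^\sharp.$$
Applying (1) $k$ times gives $\delta\cdot\delta^\sharp\rightsquigarrow\delta\cdot\delta^\sharp$. Closure under contexts now yields an infinite $\longrightarrow$-sequence. ∎

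*Proof of Theorem 2.* The implication 1 ⇒ 2 is Theorem 1.

For 2 ⇒ 3, suppose there is an odd closed walk. We make each of its positive edges, from $T$ to $U$, into a retraction.

* If $T=V\to U$, take $I=\lambda x.\lambda y.x$ and $J=\lambda w.w\,y_0$, with $y_0:V$ free.
* If $T\ge U$, take symbols $\mathsf{in}:(U)\Rightarrow T$ and $\mathsf{out}:(T)\Rightarrow U$. Two uses of (Sub) give $\mathsf{out}(\mathsf{in}(u))\longrightarrow u$.

Give this finite signature a standard precedence. Cutting the walk after each negative edge produces the hypothesis of Lemma 6, which contradicts 2.

For 3 ⇒ 1, let $\ell(T)$ be the ordinal rank of $T$ under strict reachability. It is constant on each strongly connected component and drops along edges between components. Choose a base type in each component. Sign each type by the parity of the number of negative edges on a walk to it from the base. This is well defined: two walks of different parity, completed by the same return walk, would give an odd closed walk. Conditions (S+) and (S−) follow. ∎

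The loop uses only β-reduction, closure under contexts and the type-checked subterm rule. It therefore limits the type check of every path ordering with these three properties.

**Condition (E) cannot be dropped when (η) is included.** Let $T=(o\to o)\to o$, and generate $\ge$ by the single pair $o\to o\ge T\to o$. The only nontrivial cycle has two negative edges, so $\ge$ is stratified. With the symbols $\mathsf{in},\mathsf{out}$, the type $T\to o$ is a retract of $o\to o$. With η, the type $o\to o$ is a retract of $T$, through
$$I=\lambda g.\lambda p.g\,(p\,z),\qquad J=\lambda G.\lambda x.G\,(\lambda y.x).$$
Lemma 6 applies with $n=1$.

## 5. CPO without side conditions

We recall the definition from [1], writing $\sqsupset$ for CPO.

**Types.** A strict order $>_0$ on types is *admissible* if:

* (T1) $U\to V>_0V$.
* (T2) The transitive closure $\gtrdot$ of $>_0$ together with all pairs $(U\to V,U)$ is well-founded.
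* (T3) $U\to V>_0T$ implies $V\ge_0T$, or $T=U\to V'$ with $V>_0V'$.

**Symbols.** There is a well-founded quasi-order $\ge_F$ on function symbols, and equivalent symbols have equal status. Each symbol is big or small. No small symbol is greater than or equivalent to a big one.

**Accessibility.** Let $t=f(t_1,\dots,t_k)\,t_{k+1}\cdots t_n$ have sort $A$. Argument $i$ of $f$ may be declared *accessible* if $A$ occurs only positively in $\tau(t_i)$, and $A\gtrdot B$ for every other sort $B$ in $\tau(t_i)$. We then call $\tau(t_i)$ an *accessible type of $A$*. The relation $\rhd_a$ is the transitive closure of these pairs $(t,t_i)$.

Certain sorts are *basic*. We need only the following property: if $A$ is basic, then all types $T<_0A$ and all accessible types of $A$ are basic sorts.

Write $t\rhd_bu$ if $u$ is a proper subterm of basic sort, none of whose free variables is bound above it. Write $t\rhd_@^Xv\,\vec x$ if both sides have the same sort $A$, $t\rhd_av$, and the $x_i$ are variables in $X$ whose types do not contain $A$.

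**Rules.** The subscript $\tau$ on $\sqsupset$ adds the type check $\ge_0$. An omitted superscript means $X=\emptyset$. The relation $\sqsupset_f^X$ is $\sqsupset^X$ for big $f$, and $\sqsupset_\tau^X$ for small $f$. Bound variables are fresh.

| Rule | Conclusion | Conditions |
|---|---|---|
| $(\mathcal X)$ | $s\sqsupset^Xy$ | $y\in X$, and $s$ is not a variable |
| $(\mathcal F\rhd)$ | $f(\vec t)\sqsupset^Xv$ | $t_i\unrhd_b\unrhd_a\sqsupseteq_\tau v$ for some $i$ |
| $(\mathcal F{=})$ | $f(\vec t)\sqsupset^Xg(\vec v)$ | $f\simeq_Fg$, all $f(\vec t)\sqsupset_f^Xv_j$, and $\vec t\,({\sqsupset_\tau}\cup{\rhd_@^X\sqsupseteq_\tau})_{\mathrm{stat}(f)}\,\vec v$ |
| $(\mathcal F{>})$ | $f(\vec t)\sqsupset^Xg(\vec v)$ | $f>_Fg$ and all $f(\vec t)\sqsupset_f^Xv_j$ |
| $(\mathcal F@)$ | $f(\vec t)\sqsupset^Xv\,w$ | $f(\vec t)\sqsupset_f^Xv$ and $f(\vec t)\sqsupset_f^Xw$ |
| $(\mathcal F\lambda)$ | $f(\vec t)\sqsupset^X\lambda y.v$ | $f$ is big and $f(\vec t)\sqsupset^{X\cup\{y\}}v$ |
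| $(@\rhd)$ | $t\,u\sqsupset^Xv$ | $t\sqsupseteq^Xv$ or $u\sqsupseteq_\tau^Xv$ |
| $(@{=})$ | $t\,u\sqsupset^Xt'u'$ | $t=t'$ and $u\sqsupset^Xu'$; or each $w\in\{t',u'\}$ satisfies $t\sqsupset_\tau^Xw$, $u\sqsupseteq_\tau^Xw$ or $t\,u\sqsupset_\tau^Xw$ |
| $(@\lambda)$ | $t\,u\sqsupset^X\lambda y.v$ | $t\,u\sqsupset^Xv$ |
| $(@\beta)$ | $(\lambda x.b)\,u\sqsupset^Xv$ | $b[x:=u]\sqsupseteq^Xv$ |
| $(\lambda\rhd)$ | $\lambda x.b\sqsupset^Xv$ | $b\sqsupseteq_\tau^Xv$ |
| $(\lambda{=})$ | $\lambda x.b\sqsupset^X\lambda x.b'$ | $b\sqsupset^Xb'$ |
| $(\lambda{\ne})$ | $\lambda x.b\sqsupset^X\lambda y.v$ | $\tau(x)\ne\tau(y)$ and $\lambda x.b\sqsupset^Xv$ |
| $(\lambda\eta)$ | $\lambda x.t\,x\sqsupset^Xv$ | $x\notin\mathrm{FV}(t)$ and $t\sqsupseteq^Xv$ |
| (small) | $s\sqsupset^Xg(\vec v)$ | $s$ is an application or abstraction, $g$ is small, and all $s\sqsupset_\tau^Xv_j$ |

CPO is the relation $\sqsupset_\tau$. This definition is more liberal than that of [1] in two ways. First, for small $f$, rule $(\mathcal F\rhd)$ of [1] requires $t_i\sqsupseteq_\tau v$. Second, [1] restricts the argument types of small symbols, and forbids accessible arguments for small symbols of arrow output type. We impose none of these restrictions.

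**Theorem 3.** *For every choice of the parameters above, $\sqsupset_\tau$ is contained in $\succ_\tau$ for an instance of Theorem 1 with (η). In particular, $\sqsupset_\tau$ is well-founded.*

*Proof.* By (T2), there is an injective map $\rho$ from types to ordinals such that $T\gtrdot U$ implies $\rho(T)>\rho(U)$.

**Step 1: the quasi-order.** Let $\ge$ be generated by:

* (G1) the pairs $T>_0U$;
* (G2) the pairs $(A,T)$ with $T$ an accessible type of $A$;
* (G3) all pairs $(T,B)$ with $B$ a basic sort.

To check (E), follow a chain of generators from $U\to V$. Every type on it is either $\le V$, or of the form $U\to V'$ with $V\ge V'$. Indeed, the first property persists along the chain. A generator starting at $U\to V'$ is of kind (G1), where (T3) applies, or of kind (G3), whose target is $\le V$.

**Step 2: the stratification.** Let $\mathrm{top}(T)$ be the sort occurring in $T$ with the largest $\rho$. Call $T$ *pure* if all occurrences of $\mathrm{top}(T)$ have the same polarity. This polarity is then the sign of $T$. Impure types are positive. Note that all sorts are positive. Put
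$$\ell(T)=\begin{cases}\bot&\text{if $T$ is a basic sort},\\ (\rho(\mathrm{top}(T)),\,0)&\text{if $T$ is any other pure type},\\ (\rho(\mathrm{top}(T)),\,\rho(T)+1)&\text{if $T$ is impure}.\end{cases}$$
Pairs are ordered lexicographically, and $\bot$ is least.

We use the following fact.

> (∗) Let $T>_0U$, and let $A$ be a sort with $\rho(A)\ge\rho(\mathrm{top}(T))$. Then $\rho(A)\ge\rho(\mathrm{top}(U))$, and every polarity with which $A$ occurs in $U$ is one with which it occurs in $T$.

The proof is by induction on $T$. If $T$ is a sort, every sort $B$ in $U$ satisfies $T\gtrdot B$, so $\rho(B)<\rho(A)$. If $T=T_1\to T_2$, then (T3) gives $T_2\ge_0U$, or $U=T_1\to U_2$ with $T_2>_0U_2$. The case $U=T_2$ is clear. The others follow from the hypothesis for $T_2$.

It suffices to check (S+) on generators, since the relation it describes is a quasi-order and (G1) includes all pairs $(V\to U,U)$. A generator ending in a basic sort satisfies (S+). A generator starting in a basic sort also ends in one. So assume that neither end is a basic sort.

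For (G1), put $A=\mathrm{top}(T)$ and apply (∗). If $A$ does not occur in $U$, the level drops. Otherwise $\mathrm{top}(U)=A$. If $T$ is pure, then $U$ is pure with the same level and sign. If $T$ is impure, the level drops because $\rho(T)>\rho(U)$.

For (G2), either $A$ does not occur in $T$ and the level drops, or $T$ is pure and positive with top sort $A$.

For (S−), let $T=U\to V$. The level drops from $T$ to $U$ if $U$ is a basic sort, if $\mathrm{top}(T)$ does not occur in $U$, or if $T$ is impure. Otherwise $U$ is pure with the same top sort and the opposite sign.

**Step 3: the precedence.** Put big symbols above all other heads and compare them by $\ge_F$. Give $@_T$ and $\lambda_T$ the *index* $T$, and give each small symbol its output type as index. Compare these heads first by $\rho$ of their index. At a fixed index $T$, put $\lambda_T$ highest, $@_T$ lowest, and the small symbols in between, compared by $\ge_F$.

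This is well-founded and satisfies (P1) and (P2). Keep the statuses and use structural mode everywhere.

**Step 4: accessibility is derivable.** We claim:
$$\text{if } t\rhd_at' \text{ or } t\rhd_bt', \text{ and } t'\succeq_\tau v, \text{ then } t\succ_\tau v.\tag{2}$$

For $\rhd_a$ it suffices to treat one step, from $t=f(t_1,\dots,t_k)\,t_{k+1}\cdots t_n:A$ to $t_i$. Every prefix $f(t_1,\dots,t_k)\,t_{k+1}\cdots t_j$ has type $\ge A\ge\tau(t_i)\ge\tau(v)$. Apply (Sub) to the shortest prefix containing $t_i$, and then to each longer prefix.

For $\rhd_b$, every type is $\ge\tau(t')\ge\tau(v)$ by (G3). Apply (Sub) along the path from $t'$ to the root of $t$. The strict premise needed in function position is available, because $t'$ is not itself in function position. The condition at binders holds because $\mathrm{FV}(v)\subseteq\mathrm{FV}(t')$. This proves (2).

Now suppose $t\rhd_@^Xv\,x_1\cdots x_k$ at sort $A$. By (2), $t\succ_\tau v$. For each $j$,
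$$A\ge\tau(v)\ge\tau(v\,x_1\cdots x_j)\ge A.$$
So all these types have the level and sign of $A$, and are positive. Hence a structural chain leads from $t$ to $v\,x_1\cdots x_k$.

**Step 5: translating derivations.** Call $s\sqsupset^Xv$ *regular* if $s$ is headed by a big symbol, or if $X=\emptyset$ and $\tau(s)\ge_0\tau(v)$.

All premises of a regular judgement are regular. This is immediate except for the following premises, which carry no explicit check:

* In the left case of $(@\rhd)$, we have $\tau(t)>_0\tau(t\,u)\ge_0\tau(v)$. In particular $t\ne v$.
* In the first case of $(@{=})$, the terms $u,u'$ have the same type.
* In $(@\lambda)$ and $(\lambda{\ne})$, use (T1).
* In $(@\beta)$ and $(\lambda\eta)$, contraction preserves the type.
* In $(\lambda{=})$, conditions (T3) and (T1) give $\tau(b)\ge_0\tau(b')$.

We show by induction on derivations that every regular $s\sqsupset^Xv$ yields $s\succ^Xv$.

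* $(\mathcal X)$, $(\mathcal F@)$ and $(\mathcal F\lambda)$ become (Var), (App) and (Abs).
* $(\mathcal F\rhd)$ becomes (Sub), using (2). So do $(@\rhd)$ and $(\lambda\rhd)$.
* $(\mathcal F{>})$ becomes (Fun). If $f$ is small, then $g$ is small, and regularity shows that its index is at most that of $f$.
* $(\mathcal F{=})$ becomes (Fun) if $f,g$ are small with different output types. Otherwise it becomes (Call), by Step 4. The multiset extension of [1] permits repeated replacements, and these compose into one because $\gg_f^X$ is transitive.
* The first case of $(@{=})$ becomes (Arg) with (Sub). The second becomes (App), with (Sub) where needed.
* $(@\lambda)$, $(\lambda{\ne})$ and (small) become (Abs) or (Fun). Regularity gives the required strict comparison of heads. Lemma 1(2) supplies the larger set of variables in (Abs).
* $(\lambda{=})$, $(@\beta)$ and $(\lambda\eta)$ become (Body), (β) and (η). ∎

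If CPO is read with the multiset extension of Section 2, this translation uses only short chains. CPO is then contained in the decidable fragment.

## 6. The open type checks

*Core CPO* has only big symbols and omits $\rhd_a$, $\rhd_b$ and $\rhd_@^X$.

To *guard* a rule means to allow it only when its conclusion $s\sqsupset^Xv$ satisfies $\tau(s)\ge_0\tau(v)$. Guarding $(@\lambda)$, $(\lambda{=})$ and $(\lambda{\ne})$ does not change $\sqsupset_\tau$, since premises of regular judgements are regular.

**Theorem 4.**

1. *Core CPO can have cycles if any one of the following type checks is deleted: the check in $(\mathcal F{=})$; the check in the alternative $t\sqsupset_\tau^Xw$ of $(@{=})$; the check in its alternative $u\sqsupseteq_\tau^Xw$.*
2. *Guard $(@\lambda)$, $(\lambda{=})$ and $(\lambda{\ne})$ in core CPO, and delete the check in $(\mathcal F{=})$. Then even ${\sqsupset}\cup{\rhd}$ is well-founded.*

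*Proof of 1.* Use one sort $o$ and a constant $a:o$.

For $(\mathcal F{=})$, put $p=\lambda x^{o}.a$ and $q=\lambda y^{o\to o}.a$. Rule $(\lambda\rhd)$ gives $p\sqsupset_\tau a$ and $q\sqsupset_\tau a$. Hence $(\lambda{\ne})$ gives $p\sqsupset q$ and $q\sqsupset p$.

Take equivalent symbols $f:(\tau(p))\Rightarrow o$ and $g:(\tau(q))\Rightarrow o$ with multiset status. Rules $(\mathcal F\lambda)$ and $(\mathcal F\rhd)$ give $f(p)\sqsupset q$ and $g(q)\sqsupset p$. The relaxed rule therefore yields
$$f(p)\sqsupset_\tau g(q)\sqsupset_\tau f(p).$$

For the alternative $t\sqsupset_\tau^Xw$, take a constant $h:o\to o\to o$ with $h>_Fa$. Then $h\sqsupset\lambda z.z\,a\,a$. By $(@\rhd)$, both $h\,a\sqsupset\lambda z.z\,a\,a$ and $h\,a\sqsupset h$. The relaxed rule and $(@\beta)$ give
$$h\,a\,a\sqsupset_\tau(\lambda z.z\,a\,a)\,h\sqsupset_\tau h\,a\,a.$$

For the alternative $u\sqsupseteq_\tau^Xw$, take a constant $k:o\to o$ with $a>_Fk$. Then $a\sqsupset\lambda x.k\,x$, and so
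$$k\,a\sqsupset_\tau(\lambda x.k\,x)\,a\sqsupset_\tau k\,a.$$

*Proof of 2.* Use the quasi-order and precedence of Theorem 3, now with untyped mode everywhere. We prove two statements by simultaneous induction on derivations in the modified system:

* (i) a regular judgement $s\sqsupset^Xv$ implies $s\succ^Xv$;
* (ii) $s\sqsupset v$ implies that an untyped chain leads from $s$ to $v$.

For (i), Step 5 applies unchanged except at $(\mathcal F{=})$. There, (ii) supplies the chains required by (Call).

For (ii), a regular judgement is covered by (i). Otherwise $s$ is an application or abstraction, and the last rule is not a guarded one. In the left case of $(@\rhd)$, and in $(@\beta)$ and $(\lambda\eta)$, the premise is $s'\sqsupseteq v$, where $s'$ is the function part or the contractum of $s$. There is an untyped step from $s$ to $s'$, and the induction hypothesis completes the chain. In the right case of $(@\rhd)$, and in $(@{=})$ and $(\lambda\rhd)$, all premises pass the type check. The translation of Step 5 then gives $s\succ v$ directly.

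Thus ${\sqsupset}\subseteq({\succ}\cup{\rhd})^+$, and Theorem 1 applies. ∎

## 7. The extension is strict

All three examples satisfy (E), so η-reduction may be included. All lie in the decidable fragment. The negative claims concern the liberal CPO of Section 5, and hence also the original one.

### Types that are mutually recursive through argument positions

Take sorts $A,B,o$ and symbols
$$c:(B\to o)\Rightarrow A,\quad d:(A)\Rightarrow(B\to o),\quad c':(A\to o)\Rightarrow B,\quad d':(B)\Rightarrow(A\to o).$$
Consider the rules
$$d(c(F))\to F,\qquad d'(c'(G))\to G.$$

Generate $\ge$ by $A\ge B\to o$ and $B\ge A\to o$. The only nontrivial cycle has two negative edges, so $\ge$ is stratified. Both rules are oriented by (Sub).

**No instance of $\sqsupset_\tau^+$ contains both rules, even over a larger signature.** Suppose one did. Types weakly decrease in $>_0$ along a $\sqsupset_\tau$-chain. So all terms on the chain for each rule have the same type. In the instance given by Theorem 3, it follows that $B\to o$ is a retract of $A$, and $A\to o$ is a retract of $B$.

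In that instance all sorts are positive. By symmetry assume $\ell(B)\ge\ell(A)$, and add the generator $B\ge A$. The same levels and signs still stratify the quasi-order. The proof of (E) is unaffected, because the new generator starts at a sort.

Add symbols $\mathsf{in}:(A)\Rightarrow B$ and $\mathsf{out}:(B)\Rightarrow A$ at the top of the precedence. All earlier comparisons remain derivable, and now $A$ is a retract of $B$. Hence $B\to o$ is a retract of $B$. Lemma 6 then contradicts Theorem 1.

### Curried recursion under a binder

Take constants of arity zero
$$\mathsf 0:O,\qquad\mathsf{suc}:O\to O,\qquad\mathsf{lim}:(N\to O)\to O,\qquad\mathsf{add}:O\to O\to O,$$
and the rules for addition of Brouwer ordinals:
$$\begin{aligned}\mathsf{add}\;x\;\mathsf 0&\to x,\\ \mathsf{add}\;x\;(\mathsf{suc}\;y)&\to\mathsf{suc}\;(\mathsf{add}\;x\;y),\\ \mathsf{add}\;x\;(\mathsf{lim}\;F)&\to\mathsf{lim}\;(\lambda n.\,\mathsf{add}\;x\;(F\,n)).\end{aligned}$$

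Generate $\ge$ by $O\ge N\to O$ and all pairs $U\to V\ge V$. No cycle contains a negative edge, so all types can be positive. Start from a standard precedence with $\mathsf{add}>_H\mathsf{suc}$, and move the following chain to the bottom:
$$\mathsf{lim}>_H@_{(N\to O)\to O}>_H\lambda_{N\to O}>_H@_{N\to O}.$$
Conditions (P1) and (P2) still hold.

The first rule follows by (Sub). The second follows by (App), (Sub) and (Arg), using $\mathsf{add}\succ_\tau\mathsf{suc}$. For the third, use (App), (Fun) and (Abs), and then (Arg) with the structural chain $\mathsf{lim}\,F,\ F,\ F\,n$. The other premise of (Arg) follows by (App), (Sub) and (Var).

**No instance of $\sqsupset_\tau$ contains the third rule.** Let $l$ be its left-hand side. We show by induction on derivations that if $l\sqsupset_\tau v$, then $v$ has no subterm $\lambda n.w$ with $n,x,F$ all free in $w$. A term equal to or below $\mathsf{add}\,x$ omits $F$. A term equal to or below $\mathsf{lim}\,F$ omits $x$. Rules $(@{=})$ and (small) create no abstraction, and $(@\lambda)$ creates only vacuous ones. This covers all applicable rules.

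### Recursion that changes the type of an argument

Take symbols
$$\mathsf s:(o)\Rightarrow o,\quad \mathsf d:(o)\Rightarrow(o\to o),\quad f:(o,o)\Rightarrow o,\quad g:(o\to o,\,o)\Rightarrow o,$$
and the rules
$$f(\mathsf s(x),y)\to g(\mathsf d(x),y),\qquad g(\mathsf d(x),y)\to f(x,y).$$

Generate $\ge$ by $o\to o\ge o$. Use a standard precedence with $f\simeq g>_H\mathsf s>_H\mathsf d$, multiset status and untyped mode. Both rules follow by (Call), since $\mathsf s(x)\succ\mathsf d(x)$ and $\mathsf d(x)\succ_\tau x$.

**No instance of $\sqsupset_\tau$ contains both rules.** Rule $(\mathcal F\rhd)$ cannot derive either one, because no argument contains both variables. Hence $f\simeq_Fg$, and the first rule must use $(\mathcal F{=})$. Its argument comparison would require $o\ge_0o\to o$, contrary to (T1).

## Scope

Theorem 2 shows that the condition on types is optimal. We do not claim that the set of rules is maximal. Two other directions raised in [1], polymorphism and recursors for non-strictly positive types, are not treated here.
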